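\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Nearby cycles with $p$-adic coefficients and test modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\pD}{{}^p\!D}

\swapnumbers
\theoremstyle{definition}
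\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{Bem}[Le]{Remark}
\newtheorem{Theo}[Le]{Theorem}
\newtheorem*{TheoB}{Theorem}
\newtheorem{Bsp}[Le]{Example}
\newtheorem{Prop}[Le]{Proposition}

\begin{document}
\subjclass[2020]{Primary 14F20; Secondary 13A35, 14B05, 14F30}

\begin{abstract}
Let $f$ be a function on a variety of characteristic $p$. On perverse $\Qp$-sheaves of geometric origin we construct an exact nearby cycles functor $\psi_f$. It has constructible values and finite monodromy, and it commutes with proper pushforward and smooth pullback. No such theory exists for $\Fp$-coefficients. Over a finite field we identify $\psi_f$ with the unit-root part of Deligne's $\ell$-adic nearby cycles, wild monodromy included.

On a smooth variety the tame part of $\psi_f\Qp$ is computed, up to an error bounded in $n$, by the associated graded of the test module filtration of the Witt canonical module $W_n\omega$. This relates $F$-jumping numbers to eigenvalues of monodromy in every positive characteristic.
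\end{abstract}
\maketitle

\section*{Introduction}
The nearby cycles of a function $f: X \to \A^1$ \cite[Expos\'e XIII]{SGA7} are useful because of four properties. They are constructible, they are exact on perverse sheaves, and they commute with proper pushforward and with smooth pullback. Over the complex numbers they are computed by the $V$-filtration of Kashiwara and Malgrange. By a theorem of Budur and Saito \cite{BuS} this filtration contains the multiplier ideals of $f$. In particular, every jumping number $t$ yields an eigenvalue $\exp(-2\pi i t)$ of the monodromy.

In characteristic $p$ the four properties survive for $\ell$-adic coefficients with $\ell \neq p$. Test ideals, however, belong to the theory with $\ell = p$, where Deligne's functor is not even constructible. St\"abler \cite{St} showed that the test module filtration satisfies the axioms of a $V$-filtration and that its associated graded $Gr$ commutes with finite pushforward and \'etale pullback. He ended by asking whether $Gr$ is a part of the tame nearby cycles, and whether it retains the good properties of the case $\ell \neq p$.

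Modulo $p$ both hopes meet obstructions. No functor with $\Fp$-coefficients takes the expected value on smooth families and commutes with proper pushforward (Example \ref{NoGo}). Moreover, for infinitely many $p$ a fixed plane curve has an $F$-jumping number, with denominator prime to $p$, that gives no eigenvalue of monodromy (Example \ref{ExMTW}). We show that both failures are caused by bounded torsion.

Write $i: X_0 \to X$ for the zero locus of $f$, $j: U \to X$ for its complement and $I$ for the inertia group of $\A^1$ at $0$. A perverse $\Qp$-sheaf is called \emph{geometric} if it is a subquotient of a finite sum of perverse cohomology sheaves $\pH^m g_!\Qp$, where $g$ is any morphism of varieties. We will prove

\begin{TheoB}
Let $X$ be any variety over an algebraically closed field of characteristic $p$. There is a functor $\psi = \psi_f$ from geometric perverse $\Qp$-sheaves on $U$ to geometric perverse $\Qp$-sheaves on $X_0$, equipped with an action of a finite quotient of $I$, with the following properties.
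\begin{enumerate}[(i)]
\item $\psi$ is exact and $\psi(P)^I = i^* j_{!*}P[-1]$.
\item $\psi$ commutes with $\pH^m h_*$ for $h$ proper, and with $h^*[r]$ for $h$ smooth of relative dimension $r$.
\item If $f$ is proper, then $H^m(X_0, \psi P)$ is the space of vectors in $H^{m-1}(X_{\bar\eta}, P)$ with finite $I$-orbit.
\item For geometric $P$ on $X$ there is an exact triangle $i^*P[-1] \to \psi(j^*P) \to \phi(P)$, where $\phi$ is an exact functor which also satisfies (ii).
\end{enumerate}
\end{TheoB}
\begin{proof}
See Theorem \ref{Formalism}.
\end{proof}

Now let $X$ and $f$ be defined over $\Fq$, and fix an isomorphism $\overline{\mathbb{Q}}_\ell \cong \overline{\mathbb{Q}}_p$. The \emph{unit-root part} of a virtual representation of the Weil group is obtained by keeping those irreducible constituents whose Frobenius eigenvalues are $p$-adic units.

\begin{TheoB}
Let $g: Z \to U$ be a morphism over $\Fq$ and $x \in X_0$ a closed point. As virtual representations of the Weil group, the unit-root part of $R\Psi(g_!\Ql)_x[-1]$ equals $\sum_m (-1)^m \psi(\pH^m g_!\Qp)_x$.
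\end{TheoB}
\begin{proof}
See Theorem \ref{Comparison}.
\end{proof}

For $X$ smooth and affine the test module filtration of $f$ makes sense on $W_n\omega_X$. Let $Gr^t_n$ denote its graded pieces, so that $Gr^t_1$ is the usual $Gr^t\omega_X$. A number $t \in \mathbb{Z}_{(p)}$ defines a tame character $\chi_t$ of $I$, which plays the role of $\exp(-2\pi i t)$.

\begin{TheoB}
Let $X$ be smooth and affine over $\Fq$ and let $t \in (0,1]$ with $(q-1)t \in \mathbb{Z}$.
\begin{enumerate}[(i)]
\item The character $\chi_t$ occurs in the unit-root part of $R\Psi(\Ql)_x$ for some $x$ if and only if no power of $p$ kills all $Gr^t_n$. In this case $t$ is an $F$-jumping number of $f$.
\item Suppose that $t<1$ and that $f$ has exactly one critical point on $X_0$. Let $u_t$ be the number of Frobenius eigenvalues on the $\chi_t$-part of its $\ell$-adic vanishing cohomology that are $p$-adic units. Then there is a constant $c$ with
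\[ n u_t \leq \length Gr^t_n \leq n u_t + c \quad \text{for all } n.\]
\end{enumerate}
\end{TheoB}
\begin{proof}
Both statements are contained in Theorem \ref{Jumps}.
\end{proof}

None of these results assumes resolution of singularities, tameness, liftability or a bound on $p$.

Earlier analogs of the $V$-filtration and of Bernstein--Sato polynomials are due to Musta\c{t}\u{a} \cite{Mu}, Stadnik \cite{Stad}, St\"abler \cite{St}, \cite{StGr}, Bitoun \cite{Bit} and Takeuchi \cite{Tak}. These work modulo $p$, so the two obstructions above apply to them. We borrow the description of intermediate extensions by test modules from \cite{StIC} and the Cartier structure on $Gr^t$ from \cite{St}, \cite{StGr}. Test submodules of $W_n\omega$ appear in the theory of quasi-$F$-regularity \cite{TWY}.

For the cohomology of a proper family, $p$-adic invariant cycle theorems were proved by Chiarellotto and Tsuzuki \cite{CT} and, in mixed characteristic, by Wu \cite{Wu}. Proposition \ref{LocalProp} is of this kind. Its key step, Lemma \ref{Slope}, is an argument of de Jong \cite{dJ98} as developed by Kedlaya \cite{Ke04}, Tsuzuki \cite{Tsu} and D'Addezio \cite{DA}. The auxiliary Proposition \ref{Horizontal} is a relative of Koll\'ar's torsion-freeness theorem, and its birational case is essentially Baudin's $\Qp$-version of Grauert--Riemenschneider vanishing \cite{BaGR}. Lemma \ref{Split} is an \'etale form of the trace argument of \cite{CR}. Our use of generic hyperplanes is modelled on \cite{Bei}.

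The paper is organized as follows. Section \ref{SecPerv} sets up perverse $\Qp$-sheaves and a device for reducing questions about them to the affine line. Section \ref{SecSp} contains the input from crystalline cohomology. The functor $\psi$ is constructed in Section \ref{SecPsi} and compared with $\ell$-adic nearby cycles in Section \ref{SecEll}. Test modules are treated in Section \ref{SecTest}.

\subsection*{Conventions}
The field $k$ is algebraically closed of characteristic $p$, and a variety is a quasi-projective scheme over a field, by default $k$. We put $\A^1 = \Spec k[s]$, $\bar\eta = \Spec \overline{k((s))}$ and $I = \Gal(k((s))^{\mathrm{sep}}/k((s)))$. Direct images are derived. A \emph{constituent} is a simple subquotient, counted with multiplicity. A complex is \emph{built from} given complexes if it arises from them by finitely many shifts and cones. We write $K/p^n$ for the cone of $p^n$ on $K$.

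\section{Perverse $\Qp$-sheaves}
\label{SecPerv}
This section collects the formal properties we need. Besides varieties over $F$-finite fields we allow quasi-projective schemes over $k[[s]]$. We use the dimension function $\delta(x) = \log_p [\kappa(x):\kappa(x)^p]$, which for $k$-varieties is $\dim \overline{\{x\}}$.

Gabber's perverse $t$-structure \cite{Gab} is defined by the usual conditions on stalks and costalks. In particular, it can be tested on strict henselizations and is compatible with universal homeomorphisms. It restricts to $D^b_c(X,\Fp)$, where the following holds.
\begin{enumerate}[(P1)]
\item Perverse sheaves have finite length \cite[Corollary 12.4]{Gab}.
\item If $h$ is an affine morphism of varieties, then $h_!$ is $t$-exact. If $h$ is smooth of relative dimension $r$, then $h^*[r]$ is $t$-exact \cite[Theorem 5.3, Lemma 5.2]{BBLSZ}.
\item If $X$ is regular and connected with generic point $\xi$, then the constant sheaf shifted by $\delta(\xi)$ is a simple perverse sheaf. Indeed, it is dual to the simple Cartier crystal $\omega_X$ under \cite[Theorem 5.2.7]{Ba}.
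\end{enumerate}
By d\'evissage, the $t$-structure and (P1) extend to bounded complexes with constructible $p$-power torsion cohomology.

Let $D^b_c(X,\Zp)$ be the category of derived $p$-complete pro-\'etale complexes $K$ with $K/p \in D^b_c(X,\Fp)$ \cite[Section 6.5]{BhS}, and put $D^b_c(X,\Qp) = D^b_c(X,\Zp)[1/p]$. The usual passage to adic coefficients assumes finite Ext groups, which we do not have, so we give the argument. A tower $(\cP_n)$ of torsion perverse sheaves is \emph{adic} if $\cP_{n+1}/p^n\cP_{n+1} = \cP_n$.

\begin{Le}
\label{Adic}
The condition $K/p \in \pD^{\leq 0}$ defines a bounded $t$-structure on $D^b_c(X,\Zp)$ whose heart is the category of adic towers. The torsion of an object of the heart is killed by a power of $p$. The induced $t$-structure on $D^b_c(X,\Qp)$ satisfies (P1)--(P3).
\end{Le}
\begin{proof}
Let $\pD^{\geq 0}$ be the right orthogonal of $\pD^{\leq -1}$. It is closed under $R\lim$, and it contains the torsion perverse sheaves by d\'evissage and adjunction.

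Let $(\cP_n)$ be adic. The kernels $\cP_n[p^m]$ have length bounded in $n$, so they form an essentially constant tower. Hence the tower of cones $\cP_n/p^m$ is essentially constant. It follows that $\cP = R\lim \cP_n$ is constructible, lies in $\pD^{\leq 0}\cap \pD^{\geq 0}$ and satisfies $\pH^0(\cP/p^m) = \cP_m$.

For $K \in \pD^{\leq 0}$ the tower $\cP_n = \pH^0(K/p^n)$ is adic. The fiber of $K \to \cP$ lies in $\pD^{\leq -1}$, because its reduction modulo $p$ is the value of an essentially constant tower in $\pD^{\leq -1}$. Iterating this gives the truncations and identifies the heart. Boundedness follows from $K = R\lim K/p^n$.

For $\cP$ in the heart the chain $\cP[p] \cap p^n\cP$ stabilizes. Its stable value maps to zero in every $\cP_n$ and is therefore zero. So $p^n\cP$ is torsion-free for large $n$. Thus every perverse $\Qp$-sheaf has a torsion-free lattice $\cP$, that is, one with $\cP/p$ perverse. This gives (P2). Finally, a strict chain of subobjects of $\cP[1/p]$ yields a strict chain of saturated subobjects of $\cP$, and hence a strict chain in $\cP/p$. This gives (P1) and (P3).
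\end{proof}

Unless stated otherwise, coefficients are now $\Qp$.

\begin{Def}
Let $f: X \to \A^1$ be given. A perverse sheaf is \emph{vertical} if it is supported on $X_0$. We denote the largest vertical subobject of $P$ by $\Gamma(P)$. A complex is \emph{horizontal} if its perverse cohomology sheaves have no vertical constituent.
\end{Def}

Horizontal complexes are closed under cones and summands. Horizontality is local on $X$, since a simple perverse sheaf restricts on an open set to zero or to a simple one with the same generic support.

For $P$ perverse on $U$, the complex $j_!P$ is perverse by (P2) and has no vertical quotient. Hence
\begin{equation}
\label{IC}
j_{!*}P = j_!P/\Gamma(j_!P), \qquad \Gamma(j_!P) = i^*j_{!*}P[-1].
\end{equation}
A horizontal perverse sheaf is the intermediate extension of its restriction to $U$. If $L$ is a local system on a punctured neighborhood of $0 \in \A^1$, then $\Ext^1(i_*\Qp, j_!L) = L^I$, so that
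\begin{equation}
\label{Curve}
\Gamma(j_!L[1]) = L^I.
\end{equation}

\begin{Le}
\label{Split}
Let $Y$ be integral with generic point $\xi$ and put $d = \delta(\xi)$. Assume that $\Qp[d]$ is a simple perverse sheaf. Then $\Qp \to \pi_*\Qp$ is split injective for every alteration $\pi: Y' \to Y$.
\end{Le}
\begin{proof}
The $\Fp$-cohomology of a proper scheme over an algebraically closed field of characteristic $p$ vanishes above its dimension. Also $\delta(y) + \dim \pi^{-1}(y) < d$ for $y \neq \xi$. Hence $K = \pi_*\Qp[d]$ lies in $\pD^{\leq 0}$, and its restriction to any proper closed subset lies in $\pD^{\leq -1}$.

Choose a dense open $v: Y^\circ \to Y$ over which $\pi$ is finite \'etale up to a universal homeomorphism, and put $P = \pH^0K$. By the above, $\pH^0 v_!v^*P \to P$ is surjective. Its kernel is supported outside $Y^\circ$. The trace over $Y^\circ$ gives a map $\pH^0 v_!v^*P \to \Qp[d]$, which kills this kernel because $\Qp[d]$ is simple. The resulting composite $\Qp[d] \to K \to P \to \Qp[d]$ is non-zero, hence invertible.
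\end{proof}

Bertini's theorem fails in characteristic $p$, but the following substitute suffices. Let $\Lambda$ be the variety of $(N+1)$-tuples of hyperplanes in $\PP^N$. Let $k'$ be an algebraic closure of $k(\Lambda)$ and $H_0, \dots, H_N \subseteq \PP^N_{k'}$ the generic tuple. For a morphism $Y \to \PP^N$ and $J \subseteq \{0,\dots,N\}$ let $Y_J \subseteq Y_{k'}$ be the preimage of $\bigcap_{a \in J}H_a$.

Then $Y_J$ is the geometric generic fiber over $\Lambda$ of an incidence variety which is smooth over $Y$ of relative dimension $\dim\Lambda - |J|$. Passing from $k(\Lambda)^{\mathrm{sep}}$ to $k'$ is a universal homeomorphism. So (P2) and (P3) give:
\begin{enumerate}[(G1)]
\item The functor $K \mapsto K|_{Y_J}[-|J|]$ is $t$-exact.
\item If $Y$ is smooth and connected, then each connected component $D$ of $Y_J$ is irreducible and $\Qp[\dim D]$ is simple. By flatness, a non-zero function on $Y$ does not vanish identically on $D$.
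\end{enumerate}
Put $\PP^\circ = \PP^N_{k'} \setminus \bigcup_a H_a$ and define
\[ E: D^b_c(\PP^N \times \A^1, \Qp) \longrightarrow D^b_c(\A^1_{k'},\Qp), \qquad E(K) = \mathrm{pr}_{2!}(K|_{\PP^\circ \times \A^1}).\]

\begin{Le}
\label{Detect}
The functor $E$ is $t$-exact. If $V \neq 0$ is vertical, then $E(V)$ is vertical and non-zero.
\end{Le}
\begin{proof}
Exactness follows from (G1) and (P2). Regard $V$ as a perverse sheaf on $\PP^N$. We must show that $H^0_c(\PP^\circ, V) \neq 0$.

By (G1) the complex $V_m = V|_{H_1 \cap \dots \cap H_m}[-m]$ is perverse. Let $O_m$ be the complement of the other hyperplanes in $H_1 \cap \dots \cap H_m$, so that $O_0 = \PP^\circ$. The union $O_{m-1} \cup O_m$ is affine and contains $O_m$ as a closed subset. By (P2) we have $H^{-1}_c(O_{m-1}\cup O_m, V_{m-1}) = 0$. Hence the boundary map $H^0_c(O_m,V_m) \to H^0_c(O_{m-1},V_{m-1})$ is injective. For $m = \dim\Supp V$ the sheaf $V_m$ is non-zero and has finite support inside $O_m$. The claim follows.
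\end{proof}

\section{Specialization}
\label{SecSp}
Here we prove that proper direct images from smooth varieties are horizontal. This is the only place where crystalline cohomology is used.

Let $\E^\dagger$ be the bounded Robba ring over $W(k)[1/p]$ in the variable $s$, with Frobenius $s \mapsto s^p$. It is a field, contained both in the Amice ring $\E$ and in the Robba ring $\mathcal{R}$. Put $\tilde\E = W(\overline{k((s))})[1/p]$ and let $\tilde\E^\dagger$ be its overconvergent subring. For a $(\varphi,\nabla)$-module $M$ over $\E^\dagger$ put $V(M) = (M \otimes \tilde\E)^{\varphi = 1}$. This is an exact functor to representations of $I$, and $\dim V(M)$ is the multiplicity of the generic slope $0$. We use three known facts.
\begin{enumerate}[(a)]
\item If all generic slopes of $M$ are $\leq 0$, then $\dim (M \otimes \tilde\E^\dagger)^{\varphi=1} = \dim V(M)$ (\cite[Section 5]{dJ98}, \cite[Proposition 2.1]{Ke04}).
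\item The multiplication map $\E \otimes_{\E^\dagger} \tilde\E^\dagger \to \tilde\E$ is injective \cite[Proposition 4.1]{Ke04}.
\item The functor $M \mapsto M \otimes \E$ is fully faithful \cite[Theorem 5.1]{Ke04}.
\end{enumerate}

\begin{Le}
\label{Slope}
Let $M$ be a simple $(\varphi,\nabla)$-module over $\E^\dagger$ with generic slopes $\geq 0$. If $V(M)$ has a trivial constituent, then $M$ is trivial.
\end{Le}
\begin{proof}
Let $0 \neq V' \subseteq V(M)$ be a subrepresentation. The slope $0$ part of $M \otimes \E$ is a submodule, and unit-root $(\varphi,\nabla)$-modules over $\E$ are equivalent to representations of $I$. So $V'$ comes from a submodule $M' \subseteq M \otimes \E$.

The map $M^\vee \to M'^\vee$ is non-zero, hence injective. By (b) the map $M^\vee \otimes \tilde\E^\dagger \to M'^\vee \otimes_\E \tilde\E$ is injective too. Taking $\varphi$-invariants and using (a) we get $\dim V(M) \leq \dim V'$. Thus $V(M)$ is irreducible, and therefore trivial. So there is a non-zero map $\E \to M \otimes \E$. By (c) it comes from a map $\E^\dagger \to M$, which must be an isomorphism.
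\end{proof}

\begin{Prop}
\label{LocalProp}
Let $Y$ be regular, flat and projective over $k[[s]]$. Then
\[ \mathrm{sp}: H^m(Y_0,\Qp) \longrightarrow H^m(Y_{\bar\eta},\Qp)\]
is injective, and its cokernel has no trivial constituent as a representation of $I$.
\end{Prop}
\begin{proof}
Suppose first that $Y$ is strictly semistable. Let $A = W(k)[[s]]$ with the log structure given by $s$. The log crystalline cohomology of $Y/A$ is a perfect complex compatible with base change, and Frobenius acts on it as an isogeny \cite[Section 2]{HK}. Hence $D = H^m_{\mathrm{crys}}(Y/A)[1/p]$ is a finite module over the principal ideal domain $A[1/p]$ which is isomorphic to its Frobenius pullback. It is free, since this pullback multiplies the length of the torsion by $p$. It carries the logarithmic Gauss--Manin connection.

By base change, $D/sD$ is the Hyodo--Kato cohomology of $Y_0$ and $D \otimes \tilde\E$ is the rational crystalline cohomology of $Y_{\bar\eta}$. The functorial maps from \'etale to crystalline cohomology give
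\[ H^m(Y_0,\Qp) \cong (D/sD)^{\varphi=1}, \qquad H^m(Y_{\bar\eta},\Qp) \cong V(D \otimes \E^\dagger).\]
Indeed, both are computed by de Rham--Witt complexes \cite[Theorem 4.19]{HK}. On these $1-\varphi$ is bijective in positive degrees, where $\varphi$ is divisible by $p$, and is the Artin--Schreier--Witt map in degree $0$ (cf.\ \cite[II.5]{Ill}).

Now $H^m(Y_0,\Qp) = H^m(Y,\Qp)$ injects into $D$, because it injects into $D/sD$. Since $D \subseteq D \otimes \tilde\E$, the map $\mathrm{sp}$ is injective.

By Lemma \ref{Slope}, the trivial constituents of $H^m(Y_{\bar\eta},\Qp)$ correspond to the trivial constituents of $D \otimes \E^\dagger$. By Dwork's trick \cite[Chapter 17]{Ke10}, $D \otimes \mathcal{R}$ is unipotent and $(D \otimes \mathcal{R}[\log s])^{\nabla = 0} \cong D/sD$ as $\varphi$-modules. Taking horizontal sections over $\mathcal{R}[\log s]$ is exact on unipotent modules. So each trivial constituent contributes a slope $0$ to $D/sD$, and there are at most $\dim H^m(Y_0,\Qp)$ of them. The image of $\mathrm{sp}$ therefore accounts for all of them.

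In general we may assume that $Y$ is connected. By \cite[Theorem 6.5]{dJ96} there is an alteration $Y' \to Y$ with $Y'$ strictly semistable and projective over a finite extension $k[[s']]$. Let $I' \subseteq I$ be the inertia group of this extension. Then $H^m(Y'_{\bar\eta},\Qp)$ is induced from the corresponding representation of $I'$. Induction from a subgroup of finite index preserves semisimplicity, so by Frobenius reciprocity it preserves the number of trivial constituents. Hence the proposition holds for $Y'$ over $k[[s]]$. By (P3) and Lemma \ref{Split}, the map $\mathrm{sp}$ for $Y$ is a direct summand of the one for $Y'$.
\end{proof}

\begin{Prop}
\label{Horizontal}
Let $Y$ be an irreducible variety with $\Qp[\dim Y]$ simple perverse, for instance a smooth one. If $g: Y \to X$ is proper and $g(Y) \not\subseteq X_0$, then $g_*\Qp$ is horizontal.
\end{Prop}
\begin{proof}
By Lemma \ref{Split} and \cite[Theorem 4.1]{dJ96} we may always replace $Y$ by a smooth alteration.

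Suppose first that $X = \A^1$. Near $0$ the sheaf $\mathcal{F} = R^mg_*\Qp$ restricts to a local system $L$ outside $0$. Consider the triangle $i_*\mathcal{F}_0 \to j_!L[1] \to \mathcal{F}[1]$. By Proposition \ref{LocalProp} the first map is injective, so $\mathcal{F}[1]$ is its perverse cokernel.

For each constituent $L'$ of $L$ the sheaf $j_{!*}L'[1]$ is simple. By \eqref{IC} and \eqref{Curve}, $j_!L[1]$ thus has $\sum_{L'} \dim L'^I$ vertical constituents. This is at most the number of trivial $I$-constituents of $L$, which is $\dim \mathcal{F}_0$ by Proposition \ref{LocalProp}. So $\mathcal{F}[1]$ is horizontal, and hence so is $g_*\Qp$.

The general statement is local, so we may assume that $X$ is closed in $\A^N \times \A^1$ and that $f$ is the projection. Compactifying $Y$ and altering it, we reduce to $X = \PP^N \times \A^1$ with $Y$ smooth. Then $E(g_*\Qp)$ is built from the direct images of $\Qp$ under the proper maps $Y_J \to \A^1_{k'}$. These are horizontal by (G2) and the first case, applied over $k'$. Lemma \ref{Detect} finishes the proof.
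\end{proof}

\section{The nearby cycles functor}
\label{SecPsi}
We now construct $\psi$. Its functorial properties are first established for $\Gamma$ and then transferred by twisting with local systems of finite monodromy. Geometric perverse sheaves were defined in the introduction.

\begin{Le}
\label{Generators}
Every geometric perverse sheaf on $X$ is a subquotient of a finite sum of perverse sheaves $a_!\Qp[\dim Z]$, with $a: Z \to X$ and $Z$ smooth, connected and affine. Geometric perverse sheaves are preserved by all functors $\pH^m h_!$ and by shifted smooth pullback.
\end{Le}
\begin{proof}
Stratifying the source of $g$ by smooth affine varieties, we see that $g_!\Qp$ is built from such sheaves $a_!\Qp[\dim Z]$. They are perverse by (P2). Choose the stratification so that the strata of dimension at most $m$ form a closed set for every $m$. The associated spectral sequence then has a single row, and $\pH^m g_!\Qp$ is a subquotient of the sum over the strata of dimension $m$.

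Shifted smooth pullback, and $h_!$ for affine $h$, are exact and take complexes of the form $g_!\Qp$ to shifts of such complexes. For general $h$ use the \v{C}ech resolution for a finite affine cover of the source, which again gives a spectral sequence with one row.
\end{proof}

\begin{Prop}
\label{Gamma}
Let $P$ be a geometric perverse sheaf on $X$.
\begin{enumerate}[(i)]
\item $P/\Gamma(P)$ is horizontal and $\Gamma(P)$ is geometric on $X_0$. The functor $\Gamma$ is exact on geometric perverse sheaves.
\item If $h: X \to X'$ is a proper morphism over $\A^1$, then $\Gamma(\pH^m h_*P) = \pH^m h_*\Gamma(P)$.
\item If $h: X' \to X$ is smooth of relative dimension $r$, then $\Gamma(h^*P[r]) = h^*\Gamma(P)[r]$.
\end{enumerate}
\end{Prop}
\begin{proof}
(i) Having a vertical subobject with horizontal quotient is a property that passes to sums and subquotients. For sheaves with this property the length of $\Gamma$ is the number of vertical constituents, so the left exact functor $\Gamma$ is exact on them. We may therefore take $P = a_!\Qp[d]$ as in Lemma \ref{Generators}, and assume $a(Z) \not\subseteq X_0$.

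Compactify $Z$ over $X$ by adding a Cartier divisor. By \cite[Theorem 4.1]{dJ96} the compactification has a smooth alteration $Y$, with proper map $g: Y \to X$, such that $B \cup Y_0$ has strict normal crossings. Here $B$ is the preimage of the boundary. Let $B'$ be the union of those components of $B$ that are not contained in $Y_0$, and consider the triangle
\[ g_*(\Qp)_{B \setminus B'}[d-1] \longrightarrow g_*(\Qp)_{Y \setminus B}[d] \longrightarrow g_*(\Qp)_{Y \setminus B'}[d],\]
where the subscripts denote extension by zero. By Lemma \ref{Split}, $P$ is a summand of the middle term. The first term comes from a variety over $X_0$. The last term is built from direct images of the constant sheaves on $Y$ and on intersections of components of $B'$. These are smooth and have no component in $Y_0$, so the last term is horizontal by Proposition \ref{Horizontal}. This proves (i).

The argument also shows the following. Every simple non-vertical geometric $Q$ is a constituent of some $\pH^m g_*\Qp$, with $g: Y \to X$ proper, $Y$ smooth and connected, and $g(Y) \not\subseteq X_0$.

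(ii) We claim that $h_*Q$ is horizontal for such $Q$. We may assume that $X'$ is affine and that $X$ is closed in $\PP^N \times X'$. By (G1) it suffices to prove the claim over $k'$.

For $J \neq \emptyset$ let $h_J$ be the restriction of $h$ to the affine open set $X_{k'} \setminus \bigcup_{a \in J}H_a$. The sets with $|J|=1$ cover $X_{k'}$, so $h_*Q_{k'}$ is built from the $h_{J!}Q$. By (P2), $h_{J!}Q$ is a subquotient of $\pH^m h_{J!}g_*\Qp$. The complex $h_{J!}g_*\Qp$ is built from the direct images of $\Qp$ under the proper maps $Y_{J'} \to X'_{k'}$ with $J' \subseteq J$. These are horizontal by (G2) and Proposition \ref{Horizontal}, which proves the claim.

Hence $h_*(P/\Gamma P)$ is horizontal, while $h_*\Gamma P$ is supported on $X'_0$. The boundary maps in the long exact sequence of perverse cohomology therefore vanish, and (ii) follows.

(iii) By base change, $h^*Q[r]$ is a subquotient of a perverse cohomology sheaf of the direct image of $\Qp$ from the smooth variety $Y \times_X X'$. No component of this variety lies over $X'_0$. So $h^*Q[r]$ is horizontal, and hence so is $h^*(P/\Gamma P)[r]$.
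\end{proof}

By the theorem of Katz and Gabber \cite[Theorem 1.4.1]{Katz}, finite \'etale covers of $\Spec k((s))$ extend functorially to $\mathbb{G}_m$. The same holds over any base field. Thus $I \to \pi_1(\mathbb{G}_m)$ has a retraction, through which we view finite representations of $I$ as local systems on $\mathbb{G}_m$. Tame characters give the Kummer sheaves.

For a finite quotient $G$ of $I$ let $b: S_G \to \A^1$ be the corresponding Galois cover. It is \'etale over $\mathbb{G}_m$ and totally ramified over $0$. Put $L_G = b_*\Qp|_{\mathbb{G}_m}$.

\begin{Def}
For a perverse sheaf $P$ on $U$ we put
\[ \psi_G(P) = \Gamma\bigl(j_!(P \otimes f^*L_G)\bigr), \qquad \psi(P) = \varinjlim_G \psi_G(P).\]
\end{Def}

The group $G$ acts on $\psi_G(P)$. As $\Gamma$ commutes with invariants, the transition maps are injective and $\psi_G(P) = \psi(P)^{I'}$ for $I' = \ker(I \to G)$. For the same reason, every finite representation $\rho$ of $I$ satisfies
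\begin{equation}
\label{Twist}
\Gamma\bigl(j_!(P \otimes f^*\rho)\bigr) = (\psi(P) \otimes \rho)^I.
\end{equation}
On $X \times_{\A^1} S_G$, whose special fiber is homeomorphic to $X_0$, adjunction and \eqref{IC} give
\begin{equation}
\label{Cover}
\psi_G(P) = i^*j_{!*}(b^*P)[-1].
\end{equation}

\begin{Le}
\label{Finite}
We have $\psi(P) = \psi_G(P)$ for all sufficiently large $G$.
\end{Le}
\begin{proof}
It suffices to bound the length of $\psi_G(P)$, which can be done on a finite open cover. So let $X$ be closed in $\A^N \times \A^1$, and extend all sheaves by zero to $\PP^N \times \A^1$. This is exact by (P2).

Near $0$ we have $E(j_!P) = j_!L[1]$ for a local system $L$. By Lemma \ref{Detect} and the projection formula, $E(\psi_G P)$ is a vertical subobject of $j_!(L \otimes L_G)[1]$ whose dimension is at least the length of $\psi_G(P)$. The inertia group over $k'$ surjects onto $G$. So by \eqref{Curve} this dimension is at most the rank of $L$.
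\end{proof}

\begin{Theo}
\label{Formalism}
The functor $\psi$ takes geometric perverse sheaves on $U$ to geometric perverse sheaves on $X_0$ on which $I$ acts through a finite quotient. It has the properties (i)--(iv) listed in the first theorem of the introduction.
\end{Theo}
\begin{proof}
The functor $P \mapsto j_!(P \otimes f^*L_G)$ is exact and preserves geometric sheaves by Lemma \ref{Generators}. It commutes with proper pushforward and smooth pullback. So the first sentence, (i) and (ii) follow from Proposition \ref{Gamma}, Lemma \ref{Finite} and \eqref{IC}.

For $X = \A^1$ formula \eqref{Curve} gives $\psi(L[1]) = \bigcup_{I'} L^{I'}$, where $I'$ runs through the open subgroups of $I$. Applying (ii) to $h = f$ yields (iii).

Finally, let $P$ be geometric on $X$. Write $\psi(j^*P) = \psi(j^*P)^I \oplus \psi_{\neq 1}(j^*P)$ and put $\phi(P) = \Gamma(P) \oplus \psi_{\neq 1}(j^*P)$. This functor is exact and satisfies (ii). The map $j_!j^*P \to P$ has cone $i_*i^*P$. It becomes an isomorphism after dividing both sides by $\Gamma$, since both quotients are horizontal. Hence there is a triangle $i^*P[-1] \to \psi(j^*P)^I \to \Gamma(P)$. Adding the identity of $\psi_{\neq 1}(j^*P)$ gives (iv).
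\end{proof}

In particular, $\psi(\Qp[d]) = \Qp[d-1]$ if $f$ is smooth and $X$ has pure dimension $d$. Both restrictions on the coefficients are needed, as we now show.

\begin{Bsp}
\label{NoGo}
Let $h: C \to S$ be an elliptic curve over a smooth curve, supersingular at one point $o$ and ordinary elsewhere. After a base change we may assume that $R^1h_*\Fp$ is constant outside $o$. Shrinking $S$, choose an \'etale map $S \to \A^1$ vanishing only at $o$. Outside $o$ we have $h_*\Fp = \Fp \oplus \Fp[-1]$, whereas $R\Gamma(C_o,\Fp) = \Fp$. So no triangulated nearby cycles functor with $\Fp$-coefficients can preserve the constant sheaf in smooth families and also commute with proper pushforward.

With $\Qp$-coefficients, let $L$ be an extension of $\Qp$ by $\Qp$ on $\mathbb{G}_m$ given by a non-zero homomorphism $I \to \Zp$. Then $\psi(L[1])$ has rank one. So $\psi$ is not exact on all perverse sheaves.
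\end{Bsp}

\section{The connection to $\ell$-adic nearby cycles}
\label{SecEll}
Throughout this section $k = \overline{\mathbb{F}}_q$, all data are defined over $\Fq$, and cohomology is taken over $k$. For a complex $V$ with an automorphism let $[V] \in \mathbb{Z}[\overline{\mathbb{Q}}_p^\times]$ be the alternating formal sum of the eigenvalues. We say that $\alpha$ \emph{has unit part} $\beta$ if $\beta$ involves only units and $\alpha - \beta$ involves only numbers of positive valuation.

We use two classical facts about a proper variety $T$ over $\Fq$. The eigenvalues of geometric Frobenius on $H^*(T,\Ql)$ are algebraic integers \cite[XXI, 5.2.2]{SGA7}. Moreover, $[R\Gamma(T,\Ql)]$ has unit part $[R\Gamma(T,\Qp)]$, since the latter accounts for the zeros and poles of the zeta function on the $p$-adic unit circle (see \cite{EK}).

\begin{Prop}
\label{Stalk}
Let $g: Z \to U$ be a morphism and $x \in X_0(\Fq)$. Then $[(j_*g_!\Ql)_x]$ has unit part $\sum_m (-1)^m [(j_{!*}\pH^m g_!\Qp)_x]$.
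\end{Prop}
\begin{proof}
By \eqref{IC} and Proposition \ref{Gamma}, $j_{!*}$ is exact on geometric sheaves. So both expressions are additive for stratifications of $Z$. They are also invariant under universal homeomorphisms.

By induction on $\dim Z$ and de Jong's Galois alterations \cite[Theorem 5.13]{dJ97}, we may therefore assume that $Z = (Y \setminus Y_0)/\Delta$. Here $Y$ is smooth, $h: Y \to X$ is projective, $Y_0$ is a divisor with strict normal crossings, and $\Delta$ is a finite group acting on $Y$ over $X$.

The complex $(h_*\Qp)^\Delta$ extends $g_!\Qp$ and is horizontal by Proposition \ref{Horizontal}. Its perverse cohomology sheaves are thus the $j_{!*}\pH^m g_!\Qp$. So the second expression equals $[R\Gamma(Y_x/\Delta,\Qp)]$.

The first expression is $[R\Gamma(Y_x, j_*\Ql)^\Delta]$, where $j$ now denotes the inclusion of $Y \setminus Y_0$. The sheaf $R^0j_*\Ql = \Ql$ contributes $[R\Gamma(Y_x/\Delta,\Ql)]$, which has the required unit part. For $m>0$ the sheaf $R^mj_*\Ql$ is a sum of sheaves $\Ql(-m)$ on intersections of components of $Y_0$. It contributes only eigenvalues divisible by $q$.
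\end{proof}

The Galois group of $\Fq((s))$ acts on the tower $(S_G)_G$. Hence it acts on $\psi(P)$ whenever $P$ is defined over $\Fq$.

\begin{Theo}
\label{Comparison}
Let $g: Z \to U$ be a morphism and $x \in X_0(\mathbb{F}_{q^n})$. Let $w$ be any element of the Galois group of $\Fq((s))$ that lifts the geometric Frobenius of $\mathbb{F}_{q^n}$. Then, for the action of $w$,
\[ [R\Psi(g_!\Ql)_x[-1]] \quad \text{has unit part} \quad \sum_m (-1)^m [\psi(\pH^m g_!\Qp)_x].\]
Consequently, the unit-root part of $R\Psi(g_!\Ql)_x[-1]$ is $\sum_m(-1)^m\psi(\pH^m g_!\Qp)_x$ as a virtual representation of the Weil group of $\mathbb{F}_{q^n}((s))$.
\end{Theo}
\begin{proof}
We may assume $n=1$. Put $V = R\Psi(g_!\Ql)_x$. By Lemma \ref{Finite} and the local monodromy theorem, there is an open subgroup $I' \subseteq I$ that acts trivially on all $\psi(\pH^m g_!\Qp)$ and unipotently on $H^*(V)$. We take it normal in the whole Galois group.

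The closed subgroup generated by $I'$ and $w$ defines a totally ramified extension of $\Fq((s))$. Its Katz--Gabber extension is an $\Fq$-form $S'$ of $S_{I/I'}$ whose Frobenius is $w$. We apply Proposition \ref{Stalk} to $X \times_{\A^1} S'$ and the point over $x$. By \eqref{Cover}, $[R\Gamma(I',V)]$ has unit part $-\sum_m(-1)^m[\psi(\pH^m g_!\Qp)_x]$.

Since $I'$ acts unipotently, $[R\Gamma(I',V)] = [V] - [V(-1)]$. The twist raises valuations. So the terms of lowest valuation in $[V]$ and in $[R\Gamma(I',V)]$ coincide, and $[V]$ has the same unit part as $[R\Gamma(I',V)]$. This is the first assertion. The second follows because a virtual representation of the Weil group is determined by the traces of the elements of positive degree.
\end{proof}

\section{$F$-jumping numbers and monodromy}
\label{SecTest}
In this last section we compute the tame part of $\psi(\Qp[d])$ by test modules. Let $X = \Spec R$ be smooth and connected of dimension $d$, and let $f \neq 0$.

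Let $W_n\omega = W_n\Omega^d_R$ be the dualizing module of $W_nR$, and let $C: F_*W_n\omega \to W_n\omega$ be the trace of Frobenius (see \cite[Section 2]{BaGR}). Dualizing the Verschiebung filtration of $W_nR$ gives a $C$-stable filtration of $W_n\omega$ whose $n$ graded pieces are $\omega_R$ with its Cartier operator. In particular, $C$ is surjective.

\begin{Def}
Let $[f]$ be the Teichm\"uller lift of $f$. For $t \geq 0$ we put
\[ \tau_n(f^t) = \sum_{e \geq 0} C^e\bigl([f]^{\lceil tp^e \rceil} W_n\omega\bigr).\]
\end{Def}

The summands increase with $e$, and $\tau_1(f^t)$ is the test module $\tau(\omega_R, f^t)$ (cf.\ \cite{BMS}). Fix $t \in (0,1]$ and $q = p^a$ with $(q-1)t \in \mathbb{Z}$. Let $M_n$ denote $W_n\omega$ with the operator $\kappa = C^a[f]^{t(q-1)}$.

\begin{Le}
\label{GrLemma}
The module $\tau_n(f^{t-\eps})$ is constant for small $\eps>0$. The operator $\kappa$ acts surjectively on $Gr^t_n := \tau_n(f^{t-\eps})/\tau_n(f^t)$. As a crystal, $Gr^t_n$ is the largest quotient of $M_n$ supported on $X_0$.
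\end{Le}
\begin{proof}
We have $\kappa^e = C^{ae}[f]^{t(q^e-1)}$ and $\lceil tq^e\rceil = t(q^e-1)+1$. As $C$ is surjective, this gives
\[ \kappa^e M_n = \tau_n(f^{t - t/q^e}), \qquad \tau_n(f^t) = \sum_{e \geq 0} \kappa^e([f]M_n).\]
The chain $\kappa^eM_n$ stabilizes by Gabber's finiteness lemma (see \cite[Section 2]{BaGR}). This proves the first two assertions and shows that $Gr^t_n \to M_n/\tau_n(f^t)$ is a nil-isomorphism.

On $U$ the operator $\kappa$ is surjective. So a quotient crystal supported on $X_0$ has the form $M_n/N$ with $[f]^cM_n \subseteq N$ for some $c$. It remains to show that $[f]M_n \subseteq N$.

If $t<1$, then $t(q^e-1)+c \leq q^e$ for large $e$. Hence $N$ contains $C^{ae}([f]^{q^e}M_n) = [f]M_n$.

If $t=1$, then $N' = \{u \mid [f]u \in N\}$ is stable under $C^a$. The module $W_n\omega/N'$ is filtered by quotients of $(\omega_R, C^a)$ supported on $X_0$. These vanish because $R$ is $F$-regular. So $N' = W_n\omega$.
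\end{proof}

Define $\chi_t: I \to W(\Fq)^\times$ by $\chi_t(\gamma) = [\gamma(s^t)/s^t]$, and fix an embedding $W(\Fq) \subseteq \overline{\mathbb{Q}}_p$. Let $\psi_t$ be the $\chi_t$-eigenspace of $\psi(\Qp[d]) \otimes W(\Fq)$. Let $L_t$ be the Kummer sheaf on $\mathbb{G}_m$ generated over $W(\Fq)$ by $[s^{-t}]$, so that its monodromy is $\chi_t^{-1}$.

Section \ref{SecPerv} applies verbatim with $W(\Fq)$ in place of $\Zp$. Thus $\cP = j_!f^*L_t[d]$ is a torsion-free perverse sheaf, and $\Gamma(\cP[1/p]) = \psi_t$ by \eqref{Twist}.

We use the following form of the Riemann--Hilbert correspondence (\cite{Ba} for $n=1$, and \cite{BaW} in general; see also \cite[Section 3]{BR}). Grothendieck duality, followed by taking Frobenius fixed points on the \'etale site, is an anti-equivalence from coherent $q$-Cartier crystals over $W_nR$ to perverse $W_n(\Fq)$-sheaves.

The dual of $M_n$ is $W_n\mathcal{O}_X[d]$ with the operator $[f]^{t(q-1)}F^a$. Its fixed points are generated by $[f^{-t}]$ on $U$ and vanish on $X_0$. So $M_n$ corresponds to $\cP/p^n$. By Lemma \ref{GrLemma},
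\begin{equation}
\label{Dictionary}
Gr^t_n \quad \text{corresponds to} \quad \Gamma(\cP/p^n).
\end{equation}

\begin{Le}
\label{Bounded}
Let $\cT \subseteq \cP$ be the saturated subobject with $\cT[1/p] = \psi_t$. Then $\cT/p^n \subseteq \Gamma(\cP/p^n)$, and the length of the quotient is bounded in $n$.
\end{Le}
\begin{proof}
The sheaf $\cQ = \cP/\cT$ is torsion-free and has no non-zero vertical subobject. So $\cT/p^n$ is a subobject of $\Gamma(\cP/p^n)$, and the quotient embeds into $V_n = \Gamma(\cQ/p^n)$. We show that the $V_n$ have bounded length.

The inclusions $p^m: \cQ/p^n \to \cQ/p^{n+m}$ identify $V_n$ with $V_{n+m}[p^n]$. Inside the union of the $V_n$, the reduction maps become multiplication by $p$. Consider the stable images $V'_n = \bigcap_m p^mV_{n+m}$. The map $p: V'_{n+1} \to V'_n$ is surjective with kernel $V'_1 = p^nV'_{n+1}$. So $(V'_n)$ is an adic tower.

By Lemma \ref{Adic} the inclusions $V'_n \subseteq \cQ/p^n$ define a map from a vertical perverse sheaf to $\cQ$, which must be zero. Hence $V'_1 = 0$, that is, $p^mV_{m+1} = 0$ for some $m$. Then $V_{m+1} = V_m$, and therefore $V_n = V_m$ for all $n \geq m$.
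\end{proof}

\begin{Theo}
\label{Jumps}
The perverse sheaf corresponding to $Gr^t_n$ contains $\cT/p^n$ with colength bounded in $n$, where $\cT$ is a torsion-free lattice in $\psi_t$. If $k = \overline{\mathbb{F}}_q$ and $X$, $f$ are defined over $\Fq$, then moreover the following holds.
\begin{enumerate}[(i)]
\item The $\chi_t$-isotypic component of the unit-root part of the virtual representation $R\Psi(\Ql)_x$ is non-zero for some closed point $x$ if and only if no power of $p$ kills all $Gr^t_n$. In this case $t$ is an $F$-jumping number of $f$.
\item Let $t<1$ and let $x$ be the only critical point of $f$ on $X_0$. Let $u_t$ be the number of Frobenius eigenvalues on the generalized $\chi_t$-eigenspace of $R^{d-1}\Phi(\Ql)_x$ that are $p$-adic units. Then $\length Gr^t_n - nu_t$ is non-negative and bounded.
\end{enumerate}
\end{Theo}
\begin{proof}
The first statement is \eqref{Dictionary} together with Lemma \ref{Bounded}.

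(i) At a general point of its support, a non-zero perverse sheaf has cohomology in a single degree. By Theorem \ref{Comparison}, the first condition is therefore equivalent to $\psi_t \neq 0$.

If $\psi_t \neq 0$, then $p^{n-1}$ does not kill $\cT/p^n$, and so it does not kill $Gr^t_n$. For $n=1$ this says that $t$ is an $F$-jumping number. If $\psi_t = 0$, then there is $c$ such that $p^cGr^t_n$ is nilpotent for all $n$. As $\kappa$ is surjective on this module, it is zero.

(ii) Near a point of $X_0$ where $f$ is smooth we have $Gr^t_1=0$. So $\Gamma(\cP/p)$ vanishes there, and hence so does $\Gamma(\cP/p^n)$. Since $\kappa$ is surjective on $Gr^t_n$, this module is supported at $x$ and $\kappa$ is bijective on it. Its length is therefore the length of the $W(\Fq)$-module $\Gamma(\cP/p^n)$.

The sheaf $\cT$ is a free $W(\Fq)$-module placed at $x$. The vanishing cycles of an isolated critical point are concentrated in degree $d-1$ \cite[I, Section 4]{SGA7}, and $\chi_t \neq 1$. So Theorem \ref{Comparison} shows that $\cT$ has rank $u_t$. Lemma \ref{Bounded} concludes the proof.
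\end{proof}

The bounded error cannot be removed, even for large $p$. The following $F$-pure threshold was found in \cite[Section 4]{MTW}.

\begin{Bsp}
\label{ExMTW}
Let $f = x^5+y^4+x^3y^2$ near the origin, let $p \equiv 19 \pmod{20}$, and put $t = \frac{9p-11}{20(p-1)}$. Give $x$ and $y$ the weights $4$ and $5$. Comparing weights in the multinomial expansion shows that $f^{t(p-1)} \equiv \lambda (xy)^{p-1} \bmod (x^p,y^p)$ with $\lambda \in \Fp^\times$. So $M_1$ has a non-nilpotent quotient supported at the origin, and $Gr^t_1 \neq 0$.

On the other hand, the minimal embedded resolution of $f$ has multiplicities $1$, $4$, $5$, $10$, $15$ and $20$. By \cite[I, 3.3]{SGA7} the characters of $I$ occurring in $R\Psi(\Ql)$ have order dividing $60$. Since $60t = 27 - \frac{6}{p-1}$ is not an integer, $\chi_t$ is not among them. Theorem \ref{Jumps} shows that the lengths of the $Gr^t_n$ are bounded. So this $F$-jumping number is accounted for entirely by torsion.
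\end{Bsp}

\begin{Bem}
We end with the limits of these results. Theorem \ref{Comparison} is an identity of virtual representations. We separate the cohomological degrees only where there is no cancellation, as for isolated critical points. Furthermore, we say nothing about Frobenius eigenvalues of positive slope, or about $F$-jumping numbers whose denominator is divisible by $p$. It would be interesting to know whether the latter detect the slopes between $0$ and $1$ as $n$ grows.
\end{Bem}

\begin{thebibliography}{99}
\bibitem{Ba} J.~Baudin, \emph{Duality between Cartier crystals and perverse $\Fp$-sheaves, and application to generic vanishing}, arXiv:2306.05378.
\bibitem{BaW} J.~Baudin, \emph{Duality between $W_n$-Cartier crystals and $\mathbb{Z}/p^n\mathbb{Z}$-perverse sheaves}, preprint.
\bibitem{BaGR} J.~Baudin, \emph{A Grauert--Riemenschneider vanishing theorem for Witt canonical sheaves}, arXiv:2506.14647.
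\bibitem{BR} J.~Baudin and K.~R\"ulling, \emph{Cartier crystals and dual-constructible $p$-torsion complexes}, arXiv:2609.20287.
\bibitem{Bei} A.~Beilinson, \emph{On the derived category of perverse sheaves}, Lecture Notes in Math. 1289, Springer, 1987.
\bibitem{BBLSZ} B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~Singh and W.~Zhang, \emph{Applications of perverse sheaves in commutative algebra}, arXiv:2308.03155.
\bibitem{BhS} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque 369 (2015).
\bibitem{Bit} T.~Bitoun, \emph{On a theory of the $b$-function in positive characteristic}, Selecta Math. 24 (2018).
\bibitem{BMS} M.~Blickle, M.~Musta\c{t}\u{a} and K.~Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. 57 (2008).
\bibitem{BuS} N.~Budur and M.~Saito, \emph{Multiplier ideals, $V$-filtration, and spectrum}, J. Algebraic Geom. 14 (2005).
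\bibitem{CR} A.~Chatzistamatiou and K.~R\"ulling, \emph{Hodge--Witt cohomology and Witt-rational singularities}, Doc. Math. 17 (2012).
\bibitem{CT} B.~Chiarellotto and N.~Tsuzuki, \emph{Clemens--Schmid exact sequence in characteristic $p$}, arXiv:1111.0779.
\bibitem{DA} M.~D'Addezio, \emph{Parabolicity conjecture of $F$-isocrystals}, Ann. of Math. 198 (2023).
\bibitem{dJ96} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
\bibitem{dJ97} A.~J.~de Jong, \emph{Families of curves and alterations}, Ann. Inst. Fourier 47 (1997).
\bibitem{dJ98} A.~J.~de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998).
\bibitem{EK} M.~Emerton and M.~Kisin, \emph{Unit $L$-functions and a conjecture of Katz}, Ann. of Math. 153 (2001).
\bibitem{Gab} O.~Gabber, \emph{Notes on some $t$-structures}, Geometric aspects of Dwork theory, de Gruyter, 2004.
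\bibitem{SGA7} A.~Grothendieck, P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7), Lecture Notes in Math. 288 and 340, Springer.
\bibitem{HK} O.~Hyodo and K.~Kato, \emph{Semi-stable reduction and crystalline cohomology with logarithmic poles}, Ast\'erisque 223 (1994).
\bibitem{Ill} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup\'er. 12 (1979).
\bibitem{Katz} N.~Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier 36 (1986).
\bibitem{Ke04} K.~Kedlaya, \emph{Full faithfulness for overconvergent $F$-isocrystals}, Geometric aspects of Dwork theory, de Gruyter, 2004; arXiv:math/0110125.
\bibitem{Ke10} K.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge University Press, 2010.
\bibitem{Mu} M.~Musta\c{t}\u{a}, \emph{Bernstein--Sato polynomials in positive characteristic}, J. Algebra 321 (2009).
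\bibitem{MTW} M.~Musta\c{t}\u{a}, S.~Takagi and K.-i.~Watanabe, \emph{$F$-thresholds and Bernstein--Sato polynomials}, arXiv:math/0411170.
\bibitem{St} A.~St\"abler, \emph{$V$-filtrations in positive characteristic and test modules}, arXiv:1310.8549.
\bibitem{StIC} A.~St\"abler, \emph{Intermediate extensions of perverse constructible $\Fp$-sheaves commute with smooth pullbacks}, arXiv:1612.03830.
\bibitem{StGr} A.~St\"abler, \emph{The associated graded module of the test module filtration}, Comm. Algebra 49 (2021).
\bibitem{Stad} T.~Stadnik, \emph{The $V$-filtration for tame unit $F$-crystals}, Selecta Math. 20 (2014).
\bibitem{Tak} D.~Takeuchi, \emph{Bernstein--Sato theory for $D$-modules in positive characteristic}, arXiv:2604.14584.
\bibitem{TWY} H.~Tanaka, J.~Witaszek and F.~Yobuko, \emph{Quasi-$F^e$-splittings and quasi-$F$-regularity}, preprint, 2024.
\bibitem{Tsu} N.~Tsuzuki, \emph{Minimal slope conjecture of $F$-isocrystals}, Invent. Math. 231 (2023).
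\bibitem{Wu} Y.-T.~Wu, \emph{On the $p$-adic local invariant cycle theorem}, arXiv:1511.08323.
\end{thebibliography}
\end{document}
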